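# A short proof of the convergence rate of the hybrid block bootstrap for sample quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuffner, Lee and Young (2017) bounded the error of the block bootstrap distribution estimator for a sample quantile under strong mixing, for an arbitrary number of blocks. We give a simpler proof, which yields a sharper bound with five terms in place of eleven. It rests on second moments, monotonicity and a weighted $L^1$ distance between distribution functions. The original argument uses two smoothness conditions that its statement omits. We show that the theorem is false if either is dropped, prove it in full when both hold, and give an expansion that needs neither.

## 1. Introduction

Block resampling for dependent data has two classical forms. The moving block bootstrap (MBB) of Künsch (1989) and Liu and Singh (1992) joins about $n/\ell$ blocks of length $\ell$, whereas subsampling (Politis and Romano, 1994) uses a single block. For sample quantiles, Sun and Lahiri (2006) and Sharipov and Wendler (2013) proved consistency of block bootstraps, and Sun (2007) found a convergence rate for the MBB.

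Kuffner, Lee and Young (2017), henceforth KLY, let the number $b$ of blocks vary freely. Their Theorem 1 bounds the resulting error and leads to the choice $b\propto\ell\propto n^{1/3}$. A journal version appeared in 2021. I have not seen its text, and all comparisons below refer to the arXiv version. I know of no other proof of the theorem.

The KLY proof applies an exponential inequality to the empirical distribution function, compares that function with its block-weighted version, and bounds the number of ties. It then uses conditional cumulant and Edgeworth expansions, whose details are omitted. It also imports the Berry–Esseen theorem for quantiles of Lahiri and Sun (2009), which has stronger hypotheses. Three observations let us dispense with all of these steps.

1. The block-weighted empirical distribution function can be treated directly. One second-moment bound on its oscillation controls both the centring and the ties.
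2. Block sums are monotone in the threshold. A random threshold can therefore be replaced by two deterministic ones.
3. For sums of $b\ge2$ independent variables, the Berry–Esseen error is controlled by a weighted $L^1$ distance from one summand to the normal law (Mattner, 2024). For block sums, this distance is bounded by Lindeberg's method and a variance calculation.

The proof for $b\ge2$ occupies §§5.1–5.2. When $b=1$, the claimed rate requires a Berry–Esseen bound of order $k^{-1/2}$ for sums of $k$ strongly mixing indicators. We prove that bound separately in §5.3, so the extra hypotheses of Lahiri and Sun are never needed.

## 2. Problem Setting

Let $\{X_t\}_{t\in\mathbb Z}$ be strictly stationary with marginal distribution function $F$. Let $\alpha(t)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over $A\in\sigma(X_i:i\le0)$ and $B\in\sigma(X_i:i\ge t)$. Fix $p\in(0,1)$ and put $\xi_p=F^{-1}(p)$, where $F^{-1}(p)=\inf\{u:F(u)\ge p\}$.

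The standing assumptions are those of KLY.

- We have $\alpha(t)=O(t^{-\beta})$ for some $\beta>5$. The case $\beta=\infty$ means that this holds for every finite exponent.
- Near $\xi_p$, the derivative $f=F'$ exists and is bounded away from $0$ and $\infty$.

Write
$$\sigma^2(y)=\sum_{t\in\mathbb Z}\operatorname{Cov}\big(\mathbf 1\{X_0\le y\},\mathbf 1\{X_t\le y\}\big).$$
We shall see that $\sigma(\xi_p)>0$ automatically.

### 2.1 The Block Bootstrap

Let $F_n$ be the empirical distribution function of $X_1,\dots,X_n$. Draw $J_1,\dots,J_b$ independently and uniformly from $\{1,\dots,n-\ell+1\}$, and set
$$U_i(y)=\frac1\ell\sum_{t=i}^{i+\ell-1}\mathbf 1\{X_t\le y\},\qquad \tilde F_n=\frac1{n-\ell+1}\sum_{i=1}^{n-\ell+1}U_i,\qquad F_n^*=\frac1b\sum_{j=1}^bU_{J_j}.$$
Let $\hat\xi_n,\tilde\xi_n,\xi_n^*$ be the $p$th quantiles of $F_n,\tilde F_n,F_n^*$. With $N=b\ell$, the target and its estimator are
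$$G_n(x)=P\big(\sqrt n(\hat\xi_n-\xi_p)\le x\big),\qquad \hat G_n(x)=P\big(\sqrt N(\xi^*_n-\tilde\xi_n)\le x\mid X_1,\dots,X_n\big).$$

## 3. Theoretical Results

Consider the following conditions, as $u\to0$:

**(S1)** $F(\xi_p+u)=p+f(\xi_p)u+O(u^2)$;

**(S2)** $\sigma^2(\xi_p+u)=\sigma^2(\xi_p)+O(|u|)$.

Neither is listed in KLY's theorem, but their proof uses both. It uses (S1) to expand $F$ with remainder $O(N^{-1})$, and (S2) to replace $\sigma(\tilde\xi_n+xN^{-1/2})$ by $\sigma(\xi_p)$. Section 4 shows that neither can be dropped.

Put $\theta=1/(2\beta)$ if $\beta<\infty$, and let $\theta>0$ be arbitrary if $\beta=\infty$. Define
$$R_n=\ell^{-1}+(\ell/n)^{1/2}+N^{-1/2}+n^{-1/2+\theta}N^{1/4}+n^{-3/4+\theta}N^{1/2}.$$

**Theorem 1.** *Fix $x\in\mathbb R$. Suppose either that (i) $\beta\in(5,\infty)$ and $b\ge2$, or that (ii) $\beta=\infty$ and $b\ge1$. Under (S1) and (S2),*
$$\hat G_n(x)=G_n(x)+O_p(R_n).\tag{1}$$
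*Without (S1) and (S2), provided $R_n\to0$, we still have*
$$\hat G_n(x)=\Phi\left(\frac{\sqrt N\{F(\tilde\xi_n+xN^{-1/2})-F(\tilde\xi_n)\}}{\sigma(\xi_p+xN^{-1/2})}\right)+O_p(R_n),\tag{2}$$
$$G_n(x)=\Phi\left(\frac{\sqrt n\{F(\xi_p+xn^{-1/2})-p\}}{\sigma(\xi_p)}\right)+O(n^{-1/3}).\tag{3}$$

The bound (1) implies both parts of KLY's Theorem 1. In their part (i), $\ell\to\infty$ and $\ell=O(b)$, so eventually $b\ge2$. Put $\gamma=1/(\beta+1)$, with $\gamma=0$ if $\beta=\infty$. In both parts, their remainder for a given $\delta>0$ is obtained from
$$O_p\big(\ell^{-1}+(\ell/n)^{1/2}+N^{-1/2}+n^{-1/2+\gamma+\delta}N^{(1-\delta)/4}\big)+o_p\big(n^{-3/4+\gamma+\delta}N^{1/2}\big)\tag{4}$$
by enlarging terms or adding further ones. We may take $\theta\le\gamma+\delta/2$. The fifth term of $R_n$ is then of smaller order than the last term of (4). The fourth term of $R_n$ is at most the fourth term of (4) when $N\le n$, and at most the fifth term of $R_n$ when $N>n$.

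The usual choices of $(b,\ell)$ give the following rates.

**Case (i).** Taking $b\propto\ell\propto n^{1/3}$ gives $O_p(n^{-1/3+1/(2\beta)})$. KLY obtain $O_p(n^{-1/3+1/(\beta+1)+\delta})$ for this choice.

**Case (ii).** The same choice gives $O_p(n^{-1/3+\theta})$. The MBB with $n^{1/4}\le\ell\le n^{1/2}$ gives $O_p(n^{-1/4+\theta})$, and subsampling with $\ell\propto n^{1/2}$ gives $O_p(n^{-1/4})$.

**Remark 1.** Theorem 1 needs neither KLY's polynomial lower bound on $\ell$ nor their condition $\ell=O(b)$.

## 4. Examples

Take $x=1$ and $b=\ell=\lfloor n^{1/4}\rfloor$, a choice that KLY's hypotheses allow. Their remainder is then $O_p(n^{-1/4+\delta})$ for $\beta=8$ and $O_p(n^{-1/4})$ for $\beta=\infty$. Here $R_n=O(n^{-1/4})$. Since $F$ is Lipschitz near $\xi_p$ and $\tilde\xi_n-\xi_p=O_p(n^{-1/2})$ by Lemma 4 below, we may replace $\tilde\xi_n$ by $\xi_p$ in (2) at a cost of $O_p(n^{-1/4})$.

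**Example 1 (failure without (S1)).** Let the $X_t$ be independent, with $F(u)=p+u+|u|^{3/2}$ near $0$. Then (S2) holds. By (2) and (3), the error $\hat G_n(1)-G_n(1)$ has exact order $N^{-1/4}\asymp n^{-1/8}$. This violates both bounds.

**Example 2 (failure without (S2)).** We use a Markov chain of the type considered by Doukhan, Massart and Rio (1994). Put $p=1/4$ and $a(u)=|u-p|^{1/10}$ on $(0,1)$. From state $u$, with probability $a(u)$, the chain moves to a fresh draw from the law $\nu$ with density proportional to $a$. Otherwise it stays at $u$. The uniform law is stationary, so (S1) holds.

Run two copies from independent stationary starts, using the same uniform variables to decide on moves and the same fresh draws. They have merged by time $t$ if some uniform variable is below $\epsilon$ and $a\ge\epsilon$ at both starts and at all $t$ draws. Hence, with $\epsilon=t^{-9/10}$,
$$\alpha(t)\le(1-\epsilon)^t+Ct\,\mathrm{Leb}\{a<\epsilon\}=O(t^{-8}).$$

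Let $\Pi$ be the transition operator and $\chi(u)=\mathbf 1\{u\le y\}-y$. Then $\chi/a\in L^2$ and $(\mathrm{Id}-\Pi)(\chi/a)=\chi$. It follows that $\sigma^2(y)=\int_0^1(2/a-1)\chi^2\,du$, and so
$$\sigma^2(p+u)-\sigma^2(p)=\int_p^{p+u}\frac{dv}{a(v)}+O(u)\asymp u^{9/10}\qquad(u\downarrow0).$$
By (2) and (3), the error has exact order $n^{-9/40}$, which violates KLY's part (i). With $a(u)=1/\log(e/|u-p|)$, the same argument gives $\beta=\infty$ and an error of exact order $n^{-1/4}\log n$, which violates their part (ii).

## 5. Proofs

### 5.1 Preliminaries

Throughout, $y$ lies in a small compact interval $I$ centred at $\xi_p$, on which $F$ is Lipschitz. Constants $C$ are uniform in $y\in I$. If $\beta=\infty$, estimates involving $\beta$ are used with a finite exponent greater than $\max\{5,1/(2\theta)\}$. Write
$$Y_t=\mathbf 1\{X_t\le y\}-F(y),\qquad S(i,j]=\sum_{i<t\le j}Y_t,\qquad S_k=S_k(y)=S(0,k].$$
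Let $W_v$ denote a $\mathcal N(0,v\sigma^2(y))$ variable independent of the data.

We use two classical inequalities (Rio, 2017, Chapter 1 and Theorem 2.2). If the real or complex variables $U$ and $V$ depend on the past and the future, in either order, separated by time $t$, then
$$|\operatorname{Cov}(U,V)|\le C\alpha(t)^{1-1/q}\|U\|_\infty\|V\|_q,\qquad 1<q\le\infty.\tag{5}$$
Since $|Y_t|\le1$ and $\sum t^3\alpha(t)<\infty$, we also have
$$ES_k^8\le Ck^4.\tag{6}$$

For $0<\epsilon\le1$ and $r=1,2$, splitting the sum at $t=\epsilon^{-1/\beta}$ gives
$$\sum_{t\ge0}(1+t)^{r-1}\min\{\epsilon,\alpha(t)\}\le C\epsilon^{1-r/\beta}.\tag{7}$$
Each of $EY_iY_j$ and $EY_iY_jY_l$ is Lipschitz in $y$. By (5), each is also $O(\alpha(m))$, where $m$ is the largest gap between successive indices. Therefore $\operatorname{Var}S_k=k\sigma^2(y)+O(1)$ and, by (7),
$$|\sigma^2(y)-\sigma^2(y')|\le C|y-y'|^{4/5},\qquad |ES_k^3(y)-ES_k^3(y')|\le Ck|y-y'|^{3/5}.\tag{8}$$

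Suppose that $\sigma(\xi_p)=0$. Then $S_k(\xi_p)$ is bounded in $L^2$, so $Y_0=Z-Z\circ\tau$ for some $Z\in L^2$, where $\tau$ is the shift. This is the classical coboundary criterion (Leonov, 1961). But then $e^{2\pi iZ}$ is an eigenfunction of $\tau$ with eigenvalue $e^{2\pi ip}\ne1$, which is impossible under mixing. Thus $\sigma(\xi_p)>0$, and by (8) we may choose $I$ so that $\sigma$ is bounded away from zero on it.

Identifying laws with their distribution functions, define
$$\kappa(Q,Q')=\int(1+u^2)|Q(u)-Q'(u)|\,du=\sup_{|h'(u)|\le1+u^2}\Big|\int h\,dQ-\int h\,dQ'\Big|.$$
The first moments of $Q$ and $Q'$ differ by at most $\kappa(Q,Q')$, and so do their second moments.

We use the following theorem of Mattner (2024). *If $Z_1,\dots,Z_b$ are independent and identically distributed with mean $0$, variance $1$ and finite third moment, and $b\ge2$, then*
$$\sup_z\Big|P\Big(\sum Z_j\le z\sqrt b\Big)-\Phi(z)\Big|\le Cb^{-1/2}\max(\zeta_1,\zeta_3).$$
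*Here $C$ is absolute, and $\zeta_r$ is the supremum of $|Eh(Z_1)-\int h\,d\Phi|$ over functions $h$ for which $h^{(r-1)}$ is $1$-Lipschitz.*

Both $\zeta_1$ and $\zeta_3$ are at most the $\kappa$-distance from the law of $Z_1$ to $\Phi$. For $\zeta_3$, this is seen by subtracting from $h$ its quadratic Taylor polynomial at $0$.

Now let the $Z_j$ instead have a law $Q$ with mean $\mu$ and variance $s^2$, and suppose that $\epsilon=\kappa(Q,\mathcal N(0,\sigma^2(y)))$ is sufficiently small. Then $|\mu|+|s-\sigma(y)|\le C\epsilon$, so $\kappa(Q,\mathcal N(\mu,s^2))\le C\epsilon$. Standardising changes this distance by a bounded factor. Hence
$$\sup_z\Big|P\Big(b^{-1/2}\sum_{j=1}^b(Z_j-\mu)\le z\Big)-\Phi(z/s)\Big|\le C\epsilon\, b^{-1/2},\qquad b\ge2.\tag{9}$$

### 5.2 Two or More Blocks

The first lemma is a weighted, uniform version of the mean central limit theorem of Dedecker and Rio (2008). Its proof uses Lindeberg's method as adapted to mixing by Rio (1997), with a smoothing argument in the manner of Bergström (1944).

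**Lemma 2.** *The $\kappa$-distance between the law of $k^{-1/2}S_k$ and $\mathcal N(0,\sigma^2(y))$ is at most $Ck^{-1/2}$.*

*Proof of Lemma 2.* Fix $k$. Put $w(u)=1+u^2/k$ and $\|\varphi\|=\sup|\varphi|/w$. After rescaling, it suffices to bound
$$D=\max_{m\le k}\ \sup_{\|h'\|\le1}|Eh(S_m)-Eh(W_m)|$$
by a constant. Note that $D\le C\sqrt k$ by (6).

*One step.* Fix $j\le k$. A *chain* consists of indices $j=j_0>\dots>j_r\ge1$ and positive integers $e_0,\dots,e_r$ with sum $e\le4$. Define
$$\Xi_0=Y_j^{e_0},\qquad \Xi_s=Y_{j_s}^{e_s}(\Xi_{s-1}-E\Xi_{s-1}).$$
If $m$ is the largest gap in the chain, with $m=0$ when $r=0$, and $B$ depends only on times up to $j_r$, then
$$|E(\Xi_rB)|\le C(1+m)^{-15/4}\|B\|_4.\tag{10}$$
Indeed, $E(\Xi_rB)=\operatorname{Cov}(\Xi_{r-1},Y_{j_r}^{e_r}B)$ for $r\ge1$. Apply (5) if the last gap is the largest, and induction on $r$ otherwise.

Expand $\varphi(S_j)-\varphi(S_{j-1})$ about $S_{j-1}$ by Taylor's formula, with remainder in $\varphi^{(4)}$. Rewrite each term other than the remainder using
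$$E\{\Xi_s\psi(S_{j_s-1})\}=E\Xi_s\,E\psi(S_{j_s-1})+\sum_{1\le i<j_s}E\big[(\Xi_s-E\Xi_s)\{\psi(S_i)-\psi(S_{i-1})\}\big],$$
where $\psi$ is the relevant derivative of $\varphi$. Expand the new increments in the same way, again up to $\varphi^{(4)}$, and repeat. Each round raises $e$, so the process ends with
$$E\varphi(S_j)-E\varphi(S_{j-1})=\sum_{\text{chains},\,e\le3}\frac{E\Xi_r}{e_0!\cdots e_r!}E\varphi^{(e)}(S_{j_r-1})+\sum_{\text{chains},\,e=4}E(\Xi_rB).\tag{11}$$
Each $B$ depends only on times up to $j_r$, and $\|B\|_4\le C\|\varphi^{(4)}\|$ by (6). For $r\ge1$ there are $O(m^{r-1})$ chains with largest gap $m$. Since $r\le3$, the last sum in (11) is $O(\|\varphi^{(4)}\|)$ by (10).

Stopping the same expansion at the second derivative shows that $E\varphi(S_j)-E\varphi(S_{j-1})=O(\|\varphi''\|)$. Apply this to $\varphi''$, and apply the mean value theorem to $\varphi'''$. It follows that, for $e=2,3$, replacing $S_{j_r-1}$ by $S_{j-1}$ changes $E\varphi^{(e)}$ by $O(m\|\varphi^{(4)}\|)$. Here $r\le2$, so these errors are again summable by (10).

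The total coefficient is zero for $e=1$ and bounded for $e=3$. For $e=2$ it is
$$\tfrac12EY_j^2+\sum_{1\le i<j}EY_iY_j=\tfrac12\sigma^2+O(j^{-4}).$$
Thus
$$\big|E\varphi(S_j)-E(\varphi+\tfrac12\sigma^2\varphi'')(S_{j-1})\big|\le C\big\{|E\varphi'''(S_{j-1})|+\|\varphi^{(4)}\|+j^{-4}\|\varphi''\|\big\}.\tag{12}$$

*Summation.* Let $\|h'\|\le1$, $1\le m\le k$ and $1\le L\le k$. Put $h_v(u)=Eh(u+W_v)$. For $1\le v\le2k$, differentiating the Gaussian kernel gives $\|h_v^{(r)}\|\le Cv^{-(r-1)/2}$ for $1\le r\le4$. Moreover,
$$\|h_L-h\|\le C\sqrt L,\qquad \|h_{v+1}-h_v-\tfrac12\sigma^2h_v''\|\le Cv^{-3/2}.$$
Writing $v=L+m-j$, we have the telescoping identity
$$Eh_L(S_m)-Eh_L(W_m)=\sum_{j=1}^m\{Eh_v(S_j)-Eh_{v+1}(S_{j-1})\}.$$
By (12), the $j$th term is at most $C\{|Eh_v'''(S_{j-1})|+v^{-3/2}+j^{-4}\}$ in absolute value. By the definition of $D$,
$$|Eh_v'''(S_{j-1})|\le|h'''_{L+m-1}(0)|+D\|h_v^{(4)}\|\le C/m+CDv^{-3/2}.$$
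Summing gives $D\le C\sqrt L+CDL^{-1/2}$, with $C$ independent of $L$. Fix $L$ so that $CL^{-1/2}\le1/2$. This bounds $D$ for $k\ge L$, and $D\le C\sqrt k$ covers $k<L$. ∎

**Lemma 3.** *We have $\sup_z|P(S_k\le z)-P(W_k\le z)|\le Ck^{-1/3}$.*

*Proof of Lemma 3.* Let $A$ and $B$ be sums of $Y_t$ over two stretches of length $a$, at distance at least $g$ from each other. The variable $T=A+B+2aF(y)$ is an integer in $[0,2a]$, and
$$\mathbf 1\{T\le z\}=\frac1{2\pi}\int_{-\pi}^\pi e^{itT}\sum_{0\le v\le\min(z,2a)}e^{-itv}\,dt.$$
The inner sum has $L^1$ norm $O(\sqrt a)$ by Parseval's identity. By (5), making $A$ and $B$ independent therefore changes $P(T\le z)$ by $O(\sqrt a\,\alpha(g))$. Lemma 2 and (9) with $b=2$ now give
$$\sup_z|P(A+B\le z)-P(W_{2a}\le z)|\le C\{a^{-1/2}+a^{1/2}\alpha(g)\}.\tag{13}$$

Take $g=\lceil k^{1/6}\rceil$, and let $A$ and $B$ be the sums of the first and last $a=\lfloor(k-g)/2\rfloor$ terms of $S_k$. Since $|S_k-A-B|\le g+1$, the total error is $O(gk^{-1/2}+k^{1/2}g^{-5})=O(k^{-1/3})$. ∎

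In the next two lemmas, $\ell\le n/2$. The first is a standard dyadic chaining bound (compare Rio, 2017, Chapter 7).

**Lemma 4.** *Put $D_n=\tilde F_n-F$. If $\epsilon\ge n^{-1/2}$ and $K=[\xi_p-\epsilon,\xi_p+\epsilon]\subset I$, then*
$$E\sup_{u,v\in K}|D_n(u)-D_n(v)|\le Cn^{-1/2+\theta}\epsilon^{1/2}.$$
*Moreover, $\tilde\xi_n-\xi_p=O_p(n^{-1/2})$.*

*Proof of Lemma 4.* The function $\tilde F_n$ is an average of the indicators $\mathbf 1\{X_t\le\cdot\}$, with deterministic weights at most $2/n$. Hence $ED_n(u)^2\le C/n$. Since $f$ is bounded below, Chebyshev's inequality at $\xi_p\pm Mn^{-1/2}$, with $M$ large, gives the second assertion.

By (7), the increment of $D_n$ over a subinterval of length $r$ has second moment at most $Cr^{1-1/\beta}/n$. Divide $K$ into $2^j$ intervals of length $r_j=2^{1-j}\epsilon$, and let $M_j$ be the largest absolute increment over these intervals. Bounding the maximum of the squares by their sum gives
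$$EM_j\le C(\epsilon/n)^{1/2}r_j^{-1/(2\beta)}.$$
Let $J$ be the first level with $r_J\le1/n$. The increment from the left endpoint of $K$ to any grid point is at most $\sum_{j\le J}M_j$ in absolute value. Between grid points, monotonicity of $\tilde F_n$ and $F$ adds at most $M_J+C/n$. Summing the geometric series proves the first assertion. ∎

For deterministic $y_0\in I$, put $Z_i(y)=\sqrt\ell\{U_i(y)-F(y_0)\}$. Let $\hat Q_y$ be the empirical law of $Z_1(y),\dots,Z_{n-\ell+1}(y)$, and let $Q_y$ be the law of $Z_1(y)$.

**Lemma 5.** *Fix $M>0$, and suppose that $y_\pm=y_0\pm Mn^{-1/2}$ lie in $I$. Then*
$$E\sup_{y_-\le y\le y_+}\kappa(\hat Q_y,Q_{y_0})\le C_M\{\ell^{-1}+(\ell/n)^{1/2}\}.$$

*Proof of Lemma 5.* Both $\hat Q_y(u)$ and $Q_y(u)$ are nonincreasing in $y$. The supremum is therefore at most
$$\kappa(\hat Q_{y_-},Q_{y_-})+\kappa(\hat Q_{y_+},Q_{y_+})+\kappa(Q_{y_-},Q_{y_+}).$$
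For $y=y_\pm$ we have $Z_1(y)=\ell^{-1/2}S_\ell(y)+\mu_y$, with $|\mu_y|\le C(\ell/n)^{1/2}$. By (6),
$$q=\min\{Q_y(u),1-Q_y(u)\}\le C(1+|u|)^{-8}.$$
Treating overlapping and disjoint blocks separately, we obtain
$$\operatorname{Var}\hat Q_y(u)\le\frac Cn\Big\{\ell q+\sum_t\min(q,\alpha(t))\Big\}\le C\frac\ell n(1+|u|)^{-32/5}.$$
Since $(1+u^2)(1+|u|)^{-16/5}$ is integrable, the first two distances have expectation $O((\ell/n)^{1/2})$.

Because $Q_{y_-}\ge Q_{y_+}$, the third distance equals the difference between the values of $E\{Z_1(y)+Z_1(y)^3/3\}$ at $y_+$ and $y_-$. By (8), this is $O((\ell/n)^{1/2}+\ell^{-1/2}n^{-3/10})$. Finally,
$$\ell^{-1/2}n^{-3/10}\le(\ell^{-1})^{2/3}\{(\ell/n)^{1/2}\}^{1/3}\le\ell^{-1}+(\ell/n)^{1/2}.\qquad∎$$

*Proof of Theorem 1 for $b\ge2$.* The assertion (1) is trivial along subsequences on which $R_n$ is bounded away from zero. We may thus assume that $R_n\to0$, so that $\ell\to\infty$ and $\ell/n\to0$. Note also that $n^{-1/3}\le\ell^{-1}+(\ell/n)^{1/2}\le R_n$.

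Since $G_n(x)=P(F_n(\xi_p+xn^{-1/2})\ge p)$, Lemma 3 and (8) give (3).

Put $y=\tilde\xi_n+xN^{-1/2}$ and $y_0=\xi_p+xN^{-1/2}$. By Lemma 4, we may work on the event $|\tilde\xi_n-\xi_p|\le Mn^{-1/2}$, for a large constant $M\ge1$.

As $F$ is continuous at $\tilde\xi_n$ and $\tilde F_n(\tilde\xi_n-)\le p\le\tilde F_n(\tilde\xi_n)$, the number $p-F(\tilde\xi_n)$ lies between $D_n(\tilde\xi_n-)$ and $D_n(\tilde\xi_n)$. It therefore differs from $D_n(y)$ by at most the oscillation in Lemma 4, with $\epsilon=|x|N^{-1/2}+2Mn^{-1/2}$. Hence
$$\sqrt N\{\tilde F_n(y)-p\}=\sqrt N\{F(y)-F(\tilde\xi_n)\}+O_p\big(n^{-1/2+\theta}N^{1/4}+n^{-3/4+\theta}N^{1/2}\big).\tag{14}$$

Given the data, $\sqrt N\{F_n^*(y)-\tilde F_n(y)\}$ is $b^{-1/2}$ times a centred sum of $b$ independent draws from $\hat Q_y$. Let $\hat s^2$ be the variance of $\hat Q_y$. The law $Q_{y_0}$ has variance $\sigma^2(y_0)+O(\ell^{-1})$, so Lemmas 2 and 5 give
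$$\kappa\big(\hat Q_y,\mathcal N(0,\sigma^2(y_0))\big)=O_p\big(\ell^{-1/2}+(\ell/n)^{1/2}\big),\qquad \hat s^2=\sigma^2(y_0)+O_p\big(\ell^{-1}+(\ell/n)^{1/2}\big).$$
The events $\xi_n^*\le y$ and $F_n^*(y)\ge p$ coincide. Applying (9) conditionally on the data, we get
$$\hat G_n(x)=\Phi\big(\sqrt N\{\tilde F_n(y)-p\}/\hat s\big)+O_p\big(N^{-1/2}+(\ell/n)^{1/2}\big).$$
Since $\sup_z|\Phi(z/s)-\Phi(z/\sigma(y_0))|\le C|s-\sigma(y_0)|$ for $s$ near $\sigma(y_0)$, this and (14) prove (2).

Under (S1), the numerator in (2) is $xf(\xi_p)+O_p(N^{-1/2}+N^{1/2}/n)$, and the numerator in (3) is $xf(\xi_p)+O(n^{-1/2})$. Under (S2), $\sigma(y_0)=\sigma(\xi_p)+O(N^{-1/2})$. This proves (1). ∎

### 5.3 A Single Block

Now let $\beta=\infty$. We need to improve the rate in Lemma 3 to $k^{-1/2}$. Tikhomirov (1980) obtained that rate up to logarithmic factors under exponential mixing. Lahiri and Sun (2009) removed the logarithms for quantiles under additional approximate Markov and nondegeneracy conditions. They described the problem for sums under strong mixing alone as unsolved, and I know of no earlier proof of Lemma 7. The argument below averages over shifts, as in van der Corput's method.

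Put $a_d(t)=|Ee^{itS_d}|^2$.

**Lemma 6.** *There is $t_0\in(0,1]$ such that $\sum_{0\le d<m}a_d(t)\le Ct^{-2}m^{1/10}$ whenever $0<|t|\le t_0$ and $m\ge2$.*

*Proof of Lemma 6.* Let $\{X_t'\}$ be an independent copy of $\{X_t\}$, and put $T(i,j]=S(i,j]-S'(i,j]$. Then $a_d=Ee^{itT(0,d]}$. The paired process has mixing coefficients at most $2\alpha$ (Bradley, 2005, Theorem 5.1).

For real $m\ge2$, put $r=1-1/m$ and
$$R=\sum_{d\ge0}r^da_d,\qquad H^-=\sum_{d\ge0}r^de^{itT(-d,0]},\qquad H_j=\sum_{d\ge0}r^de^{itT(j,j+d]}.$$
It suffices to bound $R$, since $r^d\ge1/4$ for $d\le m$. The variables $H^-$ and $H_j$ are bounded by $m$ and have mean $R$. They have a common second absolute moment $s^2\le2mR$. Direct calculation gives
$$|H_0-e^{itT(0,j]}H_j|\le2j,\qquad \frac{dR}{dm}\le\frac2{m^2}\sum_d(d+1)r^da_d=\frac2{m^2}E(H^-H_0).$$

Split $H^-=U+U'$, where $U=H^-\mathbf 1\{|H^-|\le Ls\}$ and $L\ge1$. Then $E|U'|\le s/L$. Let $g=\lceil\sqrt m\rceil$, so that $m^2\alpha(g)\le C$. Using $|H_0|\le|H_g|+2g$ and (5), we get
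$$E|U'H_0|\le s^2/L+2gs+C.$$
Using $|H_0-H_j|\le2j+j|t||H_j|$ and (5) with $q=2$, we get
$$|E(UH_0)|\le sR+CL\alpha(j)^{1/2}s^2+j|t|s^2+2js.$$

Let $\rho=1/100$. Choose $L$, then $j$, then $t_0$, so that $L^{-1}+CL\alpha(j)^{1/2}+jt_0\le\rho$. Then
$$E(H^-H_0)\le\rho s^2+s(R+2g+2j)+C\le4\rho mR+C_1(R^2+m),$$
where $C_1$ does not depend on $t_0$.

Lemma 2, applied to sines and cosines, gives $a_d\le e^{-\sigma^2dt^2/2}+C|t|$. Hence $R\le Ct^{-2}+C|t|m$. After reducing $t_0$, we therefore have $C_1R\le\rho m$ for all $m\ge m_0=C_2t^{-2}$, where $C_2$ is a large constant. For such $m$,
$$\frac{dR}{dm}\le\frac{R+20C_1}{10m},$$
so $m^{-1/10}(R+20C_1)$ is nonincreasing. Since $R\le m_0$ for $m\le m_0$, the lemma follows. ∎

**Lemma 7.** *If $\beta=\infty$, then $\sup_z|P(S_k\le z)-P(W_k\le z)|\le Ck^{-1/2}$.*

*Proof of Lemma 7.* We may assume that $k$ is large. Put $g=\lceil k^{1/50}\rceil$ and $K=g^2$, so that $\alpha(g)$ decays faster than every power of $k$. Let $Z$ be standard normal, and let $V$ have characteristic function $(1-|t|/t_0)_+$, independently of each other and of everything else. We shall show that, uniformly in $z$,
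$$P(S_k+KZ\le z)=P(W_k\le z)+O(k^{-1/2}),\tag{15}$$
$$P(S_k+V\le z)=P(S_k+V+KZ\le z)+O(k^{-1/2}).\tag{16}$$
Together these give $P(S_k+V\le z)=P(W_k+V\le z)+O(k^{-1/2})$. This suffices by the smoothing inequality (Feller, 1971, §XVI.3, Lemma 1), which states that
$$\sup_z|P(S_k\le z)-P(W_k\le z)|\le2\sup_z|P(S_k+V\le z)-P(W_k+V\le z)|+\frac C{t_0\sigma\sqrt k}.$$

*Proof of (15).* Write $S_k=A+\Gamma+B$, where $A$ and $B$ are the sums of the first and last $\lfloor(k-g)/2\rfloor$ terms. Obtain $A^\circ$ and $B^\circ$ by deleting from each the $g$ terms nearest the middle. With $\varphi(u)=\Phi((z-u)/K)$, the mean value theorem gives
$$\big|\varphi(S_k)-\varphi(A+B)-\Gamma\varphi'(A^\circ+B^\circ)\big|\le Cg^2\sup_{|v|\le4g}|\varphi''(A^\circ+B^\circ+v)|.$$
By (13), $A^\circ+B^\circ$ lies in any unit interval with probability $O(k^{-1/2})$. Also, $\sum_{i\in\mathbb Z}\sup_{|v|\le5g}|\varphi''(i+v)|\le C/K$. The right side therefore has expectation $O(k^{-1/2})$.

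Next, $\varphi'$ is a Fourier integral of bounded total mass. By (5) and $E\Gamma=0$, we have $E(e^{itA^\circ}\Gamma e^{itB^\circ})=O(g\alpha(g))$, so $E\{\Gamma\varphi'(A^\circ+B^\circ)\}=O(g\alpha(g))$. Finally, (13) gives
$$E\varphi(A+B)=P(W_k\le z)+O\big(k^{-1/2}+(g+K^2)/k\big).$$
This proves (15).

*Proof of (16).* The difference between the two probabilities is $Eh(S_k-z)$, where $h(u)=P(u+V\le0)-P(u+V+KZ\le0)$. By Fourier inversion,
$$h(u)=\frac1{2\pi}\int_{-t_0}^{t_0}\hat h(t)e^{itu}\,dt,\qquad |\hat h(t)|\le\frac{1-e^{-K^2t^2/2}}{|t|}\le K^2|t|.$$
Let $m=\lfloor k/4\rfloor$. For $1\le j\le m$, write $S(j,j+k]=A_j+M+B_j$, where
$$A_j=S(j,m],\qquad M=S(m,k],\qquad B_j=S(k,k+j].$$
By stationarity,
$$Eh(S_k-z)=EH(M),\qquad H(u)=\frac1m\sum_{j=1}^mh(u+A_j+B_j-z).$$
Put $M^\circ=S(m+g,k-g]$. The difference $M-M^\circ$ takes values in a deterministic set $\mathcal V$ of $2g+1$ points. Hence
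$$\{EH(M)\}^2\le\sum_{v\in\mathcal V}EH(M^\circ+v)^2.$$

Inserting the Fourier integral expresses $H(M^\circ+v)^2$ as a mixture, of total mass $O(K^4)$, of products of three factors of modulus one. These factors depend respectively on $(A_j)_j$, $M^\circ$ and $(B_j)_j$. By (5), we may take these three objects to be independent, at a cost of $O(K^4\alpha(g))$.

The variable $M^\circ$ takes values in a translate of $\mathbb Z$, and its atoms are $O(k^{-1/3})$ by Lemma 3. Under independence, Parseval's identity therefore gives
$$EH(M^\circ+v)^2\le Ck^{-1/3}\int_{-t_0}^{t_0}|\hat h(t)|^2\,E\Big|\frac1m\sum_{j=1}^me^{it(A_j+B_j)}\Big|^2dt.$$
For $j<j'$, the variables $A_j-A_{j'}$ and $B_{j'}-B_j$ are now independent copies of $S_{j'-j}$. By Lemma 6, the expectation in the integrand is thus
$$m^{-2}\sum_{j,j'}a_{|j-j'|}(t)\le Ct^{-2}m^{-9/10}.$$
Since $gK^4=O(k^{9/50})$ and $1/3+9/10-9/50>1$, we conclude that
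$$\{Eh(S_k-z)\}^2\le CgK^4\{k^{-1/3-9/10}+\alpha(g)\}=O(k^{-1}).\qquad∎$$

*Proof of Theorem 1 for $b=1$.* Only (2) needs a new argument. Keep $y$, $y_0$ and the event $|\tilde\xi_n-\xi_p|\le Mn^{-1/2}$ from the previous proof, and put $y_\pm=y_0\pm Mn^{-1/2}$.

Now $\hat G_n(x)$ is the proportion of blocks with $U_i(y)\ge p$. By monotonicity, it lies between the corresponding proportions at $y_-$ and $y_+$. Each of these has variance $O(\ell/n)$ by (5). By Lemma 7, their means are
$$\Phi\big(\sqrt\ell\{F(y_\pm)-p\}/\sigma(y_\pm)\big)+O(\ell^{-1/2}).$$
On our event, $F(y_\pm)-p=F(y)-F(\tilde\xi_n)+O(n^{-1/2})$. By (8), $\sigma(y_\pm)=\sigma(y_0)+O(n^{-2/5})$. Since $N=\ell$, this proves (2), and (1) follows as before. ∎

## 6. Conclusion

With its two tacit smoothness conditions restored, KLY's theorem holds for their whole range of $(b,\ell)$ and with a smaller remainder. Each part of that remainder has a single source. The terms $\ell^{-1}$ and $(\ell/n)^{1/2}$ measure the bias and fluctuation of the block law. The term $(b\ell)^{-1/2}$ is the error of normal approximation and linearisation. The last two terms come from the oscillation of $\tilde F_n-F$ near the quantile, and they are the only ones that grow with the number of blocks.
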